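\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ni}{\mathcal N}
\newcommand{\Wi}{\mathcal W}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Xc}{\mathcal X}
\newcommand{\di}{\mathrm d}

\title{Sharp conditions for convergence to the Brownian net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coalescing random walks on $\Z$ in which a particle is replaced, with
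probability $\eps$ per step, by an arbitrary random finite set of offspring.
We prove that the diffusively rescaled set of all paths converges to a Brownian
net if and only if the jumps have tail $o(x^{-3})$ and the range of the
offspring has tail $o(x^{-2})$, and we identify the two speeds of the limit.
Sun, Swart and Yu had proved convergence for binary branching under a
$(3+\eta)$-th moment. Our criterion is also new for the Brownian web. If the
jumps only have finite variance and the range has finite mean, we show that
convergence still holds once an initial piece of vanishing duration is removed
from every path.

\medskip\noindent
\emph{MSC subject classifications.} 60K35, 82C22, 82C41.\\
\emph{Keywords.} Branching-coalescing random walks, Brownian net, Brownian web,
invariance principle.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

The Brownian web describes coalescing Brownian motions issued from all points of
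the space-time plane. It goes back to Arratia \cite{Arr79} and to T\'oth and
Werner \cite{TW98}. Fontes, Isopi, Newman and Ravishankar \cite{FINR04} realised
it as a random compact set of paths, which made it possible to ask which
discrete models converge to it. The Brownian net of Sun and Swart \cite{SS08}
and of Newman, Ravishankar and Schertzer \cite{NRS10} is the corresponding
object for particles that also branch. Both are surveyed in \cite{SSS17}.

Most convergence theorems concern paths that cannot cross without meeting. For
the net, this covers nearest neighbour walks \cite{SS08}, genealogies in a
spatial $\Lambda$-Fleming-Viot process \cite{EFS17}, and, recently, a branching
drainage network \cite{RS26}. Random walks with a general jump law $a$ do cross.
Their convergence to the web was proved by Newman, Ravishankar and Sun
\cite{NRS05} under a fifth moment, and by Belhaouari, Mountford, Sun and Valle
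\cite{BMSV06} under a $(3+\eta)$-th moment. The latter paper also shows that
tightness fails if $\sum_x|x|^3\log^{-\beta}(|x|+2)a(x)=\infty$ for some
$\beta>1$. Sun, Swart and Yu \cite{SSY24} proved convergence to the net under a
$(3+\eta)$-th moment, when a branching particle has two children that make
independent $a$-jumps. To our knowledge these are the strongest results in the
path topology. Under finite variance, invariance principles are known in weaker
senses: in the tube topology for coalescing walks \cite{BGS15}, and for the
measure-valued voter and biased voter models \cite{AS11,SSY21}.

This leaves two questions. The first is the exact condition on the jumps; even
the case of a finite third moment is not covered above. The second, raised at
the end of \cite[Section~1.2]{SSY24}, is whether the net is still the limit when
three or more children appear with probability comparable to that of two. We
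answer both by giving a necessary and sufficient condition for an arbitrary
offspring law.

\subsection{Model and main result}

Let $a$ be a probability distribution on $\Z$ and let $\nu$ be a probability
distribution on the nonempty finite subsets of $\Z$. Write
$\|A\|:=\max_{x\in A}|x|$. Our standing assumptions are
\begin{equation}\label{ass}
\begin{array}{rl}
{\rm(i)}&\text{the walk with jump law $a$ is irreducible and aperiodic,}\\[3pt]
{\rm(ii)}&\sum_x xa(x)=0\quad\text{and}\quad\varsigma^2:=\sum_x x^2a(x)<\infty,\\[3pt]
{\rm(iii)}&\sum_A\|A\|\,\nu(A)<\infty.
\end{array}
\end{equation}
We regard $a$ as a law on singletons and set
\[
\mu_\eps:=(1-\eps)a+\eps\nu\qquad(0<\eps\le 1/2).
\]
Let $(O_z)_{z\in\Z^2}$ be i.i.d.\ sets with law $\mu_\eps$. From $z=(x,t)$, draw
an arrow to $(x+w,t+1)$ for every $w\in O_z$. The \emph{discrete net} $N_\eps$
consists of all linearly interpolated paths that start at a site and follow
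arrows. We rescale by $S_\eps(x,t):=(\eps x,\varsigma^2\eps^2t)$. After taking
closures, which we do without comment, $S_\eps N_\eps$ is a random element of
the space $\Hi$ of compact sets of paths (Section~\ref{S:top}). A family indexed
by $\eps$ is called tight if it is tight along every sequence
$\eps\downarrow0$.

Let $(Y^x_n)_{n\ge0}$, $x\in\Z$, be coalescing $a$-walks with $Y^x_0=x$, and
define
\begin{equation}\label{speeds}
b_-:=\frac1{\varsigma^2}\lim_{n\to\infty}\sum_A\nu(A)\,\E\Big[\min_{x\in A}Y^x_n\Big],
\qquad
b_+:=\frac1{\varsigma^2}\lim_{n\to\infty}\sum_A\nu(A)\,\E\Big[\max_{x\in A}Y^x_n\Big].
\end{equation}
We show in Section~\ref{S:crw} that these limits are finite, and that $b_-<b_+$
unless $\nu$ is carried by singletons. Let $\Ni_{b_-,b_+}$ be the Brownian net
whose leftmost and rightmost paths have drifts $b_-$ and $b_+$. Thus
$\Ni_{-1,1}$ is the standard Brownian net and $\Ni_{0,0}$ is the standard
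Brownian web.

\begin{theorem}[Convergence to the Brownian net]\label{T:main}
Assume \eqref{ass}. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $S_\eps N_\eps\Rightarrow\Ni_{b_-,b_+}$ in $\Hi$ as $\eps\downarrow0$.
\item[\rm(ii)] The family $(S_\eps N_\eps)$ is tight.
\item[\rm(iii)] As $x\to\infty$,
\begin{equation}\label{tails}
x^3\,a\{y:|y|>x\}\to0\qquad\text{and}\qquad x^2\,\nu\{A:\|A\|>x\}\to0.
\end{equation}
\end{enumerate}
\end{theorem}

No separate condition is imposed on the number of children or on the dependence
between their positions. Also, \eqref{tails} implies the two integrability
assumptions in \eqref{ass}.

\begin{corollary}[Binary branching and no branching]\label{C:main}
Let $X,X'$ be independent with law $a$. Each of the following holds if and only
if $x^3\P(|X|>x)\to0$.
\begin{enumerate}
\item[\rm(a)] For the model of \cite{SSY24}, in which $\nu$ is the law of
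$\{X,X'\}$, $S_\eps N_\eps$ converges to the standard Brownian net.
\item[\rm(b)] For coalescing random walks, that is for $\nu=a$, $S_\eps N_\eps$
converges to the standard Brownian web.
\end{enumerate}
\end{corollary}

\begin{remark}
A finite third moment is therefore sufficient. It is not necessary, as the
example $a(x)\asymp|x|^{-4}/\log|x|$ shows. A macroscopic box contains of order
$\eps^{-3}$ sites and $\eps^{-2}$ branching sites, so \eqref{tails} says that
such a box emits no macroscopic arrow. That long arrows obstruct tightness was
observed in \cite{NRS05,BMSV06}. Theorem~\ref{T:main} says that there is no
other obstruction.
\end{remark}

When \eqref{tails} fails, only the beginnings of paths are affected. Say that a
site $(x,t)$ has \emph{age at least $n$} if it is visited by a path of $N_\eps$
that starts at time $t-n$. Let $N^{[n]}_\eps$ be the set of paths of $N_\eps$
that start at such sites. Equivalently, $N^{[n]}_\eps$ is obtained by deleting
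the first $n$ steps of every path. For integers $n_\eps\ge0$, put
\[
h_\eps:=\eps^2(1+n_\eps),\qquad
\Lambda_\eps:=\eps^{-2}\sum_A g(\eps\|A\|)\,\mu_\eps(A),
\qquad\text{where }g(u):=u^4\wedge u.
\]

\begin{theorem}[Convergence of trimmed paths]\label{T:trim}
Assume only \eqref{ass}.
\begin{enumerate}
\item[\rm(a)] We have $S_\eps N_\eps^{[n_\eps]}\Rightarrow\Ni_{b_-,b_+}$ whenever
\begin{equation}\label{cond}
h_\eps\to0\qquad\text{and}\qquad\Lambda_\eps/\sqrt{h_\eps}\to0.
\end{equation}
There always exist $n_\eps=o(\eps^{-2})$ that satisfy \eqref{cond}.
\item[\rm(b)] Let $0\le\alpha<1$ and $n_\eps=\lfloor\eps^{-2\alpha}\rfloor-1$.
Then convergence of $S_\eps N_\eps^{[n_\eps]}$ to $\Ni_{b_-,b_+}$, and tightness
of this family, are both equivalent to
\begin{equation}\label{tailsalpha}
x^{3-\alpha}\,a\{y:|y|>x\}\to0\qquad\text{and}\qquad
x^{2-\alpha}\,\nu\{A:\|A\|>x\}\to0.
\end{equation}
\end{enumerate}
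\end{theorem}

Theorem~\ref{T:main} is the case $\alpha=0$ of part (b).

\subsection{Proof strategy}

\subsubsection{Previous results}

For nearest neighbour walks, \cite{SS08} proves that the leftmost and rightmost
paths converge. It then obtains a lower bound on the limit by hopping between
these paths, and an upper bound from wedges formed by their duals. With
crossings, extremal paths do not exist. The proof in \cite{SSY24} uses instead a
pair of sticky webs for the lower bound. For the upper bound and for tightness,
it dominates the model by a ``Bernoulli net'' with a product invariant law. In
that net, $k$ children have probability $O(\eps^{k-1})$, so the domination is
unavailable for general $\nu$.

\subsubsection{New result: general branching and sharp tails}

We need no invariant law, and we do not use the convergence theorems of
\cite{NRS05,BMSV06,SSY24}. The main tool is a telescoping sum of Duhamel type,
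in which branching is switched on one time step after another. The effect of a
single branching site is controlled by estimates for coalescing walks, which
need only finite variance. This gives the decay of the density, the speeds
\eqref{speeds}, and the following substitute for the non-crossing property: if
$y\le x$, then the rightmost descendant of $y$ exceeds that of $x$ only by
$o(1/\eps)$ in expectation (Proposition~\ref{P:mono}).

\medskip\noindent{\bf Lower bound.}
The position of the rightmost descendant does not follow a path of $N_\eps$, but
it is adapted. Such edge processes were used for oriented percolation in
\cite{SaS13,ScS19}. We show that the left and right edges converge to
left-right coalescing Brownian motions. As in \cite{SSY24}, hopping is possible
because paths that meet spend positive Lebesgue time together.

\medskip\noindent{\bf Upper bound.}
We use the wedges of \cite{SS08}, although our model has no dual paths. By
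Proposition~\ref{P:mono}, a limiting path could enter a wedge only by spending
positive time on a dual path of the limit, and the density bound excludes this.
A condition of this type is used for non-crossing models in \cite{RSS16}.

\medskip\noindent{\bf Tightness.}
We use dyadic time scales, following \cite{BMSV06}, with two changes. The
displacement allowed at a scale decays geometrically away from \emph{both} ends
of the range of scales, which removes the loss in the moment condition. And we
control all descendants of a half-line at once. That estimate can be iterated in
the manner of Hoffmann-J{\o}rgensen's inequality \cite{HJ74}, so branching
points need not be counted.

\subsection{Outline}

Section~\ref{S:back} collects known facts on the Brownian net.
Section~\ref{S:exp} contains the estimates for the discrete model.
Sections~\ref{S:low} and \ref{S:up} prove the lower and upper bounds, assuming
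tightness. Section~\ref{S:tight} proves tightness from Section~\ref{S:exp}
alone, shows that the tail conditions are necessary, and completes the proofs.
The appendix treats a martingale characterization used in Section~\ref{S:low}.

\section{Background}\label{S:back}

\subsection{Space of compact sets of paths}\label{S:top}

We use the topology of \cite{FINR04}, in the form given in
\cite[Section~1.2]{SS08}. A path $\pi$ has a starting time
$\sigma_\pi\in[-\infty,\infty]$ and is a continuous function from
$[\sigma_\pi,\infty]\cap\R$ to $[-\infty,\infty]$. The space $\Pi$ of paths is
complete and separable under
\[
d(\pi,\pi'):=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee
\sup_{t}\frac{|\tanh\pi(t\vee\sigma_\pi)-\tanh\pi'(t\vee\sigma_{\pi'})|}{1+|t|},
\]
where the supremum is over $t\ge\sigma_\pi\wedge\sigma_{\pi'}$. The space $\Hi$
of compact subsets of $\Pi$ carries the Hausdorff metric.

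Let $\pi^M:=(-M)\vee\pi\wedge M$. By the Arzel\`a-Ascoli theorem, a set of paths
is precompact if and only if, for every $M$, the functions $\pi^M$ are
equicontinuous on the time interval $[-M,M]$. By \eqref{ass}(iii), only finitely
many arrows meet any bounded set, so $N_\eps$ is a.s.\ precompact. In the same
way (cf.\ \cite[Proposition~B.1]{FINR04}), a family $(\Xc_\eps)$ of $\Hi$-valued
random variables is tight if, for all $M,\kappa>0$,
\begin{equation}\label{crit}
\lim_{\delta\downarrow0}\limsup_{\eps\downarrow0}
\P\big(\exists\,\pi\in\Xc_\eps,\ \sigma_\pi\le s\le t\le s+\delta,\ |s|\le M:\
|\pi^M(t)-\pi^M(s)|>\kappa\big)=0.
\end{equation}

\subsection{The left-right web and the Brownian net}

Fix $b_-\le b_+$. The \emph{left-right SDE} is
\begin{equation}\label{sde}
\begin{aligned}
\di l&=1_{\{l\ne r\}}\di B^{\rm l}+1_{\{l=r\}}\di B^{\rm s}+b_-\di t,\\
\di r&=1_{\{l\ne r\}}\di B^{\rm r}+1_{\{l=r\}}\di B^{\rm s}+b_+\di t,
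\end{aligned}
\end{equation}
with independent Brownian motions $B^{\rm l},B^{\rm r},B^{\rm s}$ and the
constraint that $l\le r$ from the first time this holds. It has a unique weak
solution \cite[Proposition~2.1]{SS08}. In a system of \emph{left-right
coalescing Brownian motions}, paths of the same type coalesce, paths of
different types solve \eqref{sde}, and paths move independently while apart. The
construction of \cite[Section~2.2]{SS08} is recalled in the appendix.

Let $(l_z,r_z)_{z\in\Q^2}$ be such a system, with $l_z$ and $r_z$ started at
$z$. The closures $\Wi^{\rm l}$ of $\{l_z\}$ and $\Wi^{\rm r}$ of $\{r_z\}$ are
Brownian webs with drift. They determine dual webs $\hat\Wi^{\rm l}$ and
$\hat\Wi^{\rm r}$ of backward paths. We write $\hat l_z,\hat r_z$ for the a.s.\
unique dual paths from $z\in\Q^2$.

An \emph{intersection time} of two paths is a time, strictly after both starting
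times, at which they agree. A \emph{hopping path} follows some
$p_0\in\{l_z,r_z:z\in\Q^2\}$ from its starting point, and switches to paths
$p_1,\dots,p_k$ of the same family at times $u_1<\dots<u_k$, where $u_i$ is an
intersection time of $p_{i-1}$ and $p_i$.

Suppose that $\hat r\in\hat\Wi^{\rm r}$ and $\hat l\in\hat\Wi^{\rm l}$ satisfy
$\hat r(t_0)<\hat l(t_0)$, where $t_0$ is the smaller of their starting times.
Let $T\ge-\infty$ be the last time before $t_0$ at which they agree. Their
\emph{wedge} is $W:=\{(x,u):T<u<t_0,\ \hat r(u)<x<\hat l(u)\}$. A path $\pi$
\emph{enters $W$ from outside} if $(\pi(s),s)\notin\overline W$ and
$(\pi(t),t)\in W$ for some $\sigma_\pi<s<t$.

\begin{theorem}[Sun and Swart \cite{SS08}]\label{T:known}
The following hold almost surely.
\begin{enumerate}
\item[\rm(a)] The closure $\Ni$ of the set of hopping paths is compact. It is
the Brownian net $\Ni_{b_-,b_+}$.
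\item[\rm(b)] $\Ni$ is the set of all paths that enter no wedge from outside.
\item[\rm(c)] Paths of $\hat\Wi^{\rm r}$ cross neither each other nor paths of
$\Wi^{\rm r}$, and likewise for $\hat\Wi^{\rm l}$ and $\Wi^{\rm l}$.
\item[\rm(d)] For $z,z'\in\Q^2$, the set of intersection times of $l_z$ and
$r_{z'}$ has positive Lebesgue measure in every neighbourhood of each of its
points. The same is true for $\hat l_z$ and $\hat r_{z'}$.
\end{enumerate}
\end{theorem}

In \cite{SS08}, (a) is Theorem~1.3 with Proposition~1.4, (b) is Theorems~1.9 and
1.10, and (c) is the duality of Sections~1.7 and 1.8. Part (d) is
Proposition~3.1, together with the fact (1.22) that the dual pair of webs is a
rotated copy of the forward pair. The cases $b_\pm=\pm1$ and $b_\pm=0$ treated
there give all others by scaling and a shear $(x,t)\mapsto(x+ct,t)$.

We also need the following characterization. It is a variant of results of
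Howitt and Warren \cite{HW09} and Schertzer and Sun \cite{ScS19}, and is proved
in the appendix.

\begin{proposition}[Martingale characterization]\label{P:char}
Consider finitely many continuous processes, adapted to a filtration
$(\Gi_t)$, with deterministic starting points. Give each a type, ${\rm l}$ or
${\rm r}$, and assume that for any two of them, $p$ and $p'$:
\begin{enumerate}
\item[\rm(i)] $p$ is a $(\Gi_t)$-Brownian motion with unit variance, and with
drift $b_-$ for type ${\rm l}$ and $b_+$ for type ${\rm r}$;
\item[\rm(ii)] $1_{\{p\ne p'\}}\di\langle p,p'\rangle=0$;
\item[\rm(iii)] unless the types of $(p,p')$ are $({\rm r},{\rm l})$, the
inequality $p(s)\le p'(s)$ implies $p(t)\le p'(t)$ for all $t\ge s$.
\end{enumerate}
Then the processes are left-right coalescing Brownian motions.
\end{proposition}

\section{Expansion around the discrete web}\label{S:exp}

Only \eqref{ass} is assumed in this section. Constants $C$ depend on $a$ and
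$\nu$, and further dependence is indicated by subscripts. Reflection of space
preserves \eqref{ass} and exchanges $b_+$ with $-b_-$. Every statement about
maxima therefore has a mirror image for minima.

Attach to each site $z$ independent marks $X_z\sim a$, $A_z\sim\nu$ and
$\chi_z\in\{0,1\}$, with $\P(\chi_z=1)=\eps$. We take $O_z=A_z$ if $\chi_z=1$
and $O_z=\{X_z\}$ otherwise. Let $\Fi_n$ be generated by the marks at times
strictly before $n$. The arrows given by the $X_z$ form the \emph{discrete web}.
Let $Y^{x,s}_n$ be the position at time $n$ of its path from $(x,s)$, and let
$Y^x_n:=Y^{x,0}_n$.

\subsection{Coalescing random walks}\label{S:crw}

For $d\ge1$, put $D^d_n:=Y^d_n-Y^0_n$.

\begin{lemma}[Two walks]\label{L:two}\leavevmode
\begin{enumerate}
\item[\rm(a)] $\P(D^1_n\ne0)\le C(n+1)^{-1/2}$, and
$\P(D^d_n=y)\le C(n+1)^{-1/2}$ for $y\ne0$.
\item[\rm(b)] $\E|D^d_n|\le Cd$.
\item[\rm(c)] For every $x\in\Z$, the quantities $\E[(Y^x_n-x)^2;D^1_n\ne0]$,
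$\E[(D^1_n)^2]$ and $\E[|D^1_n|\,|Y^x_n-x|]$ are at most $C\sqrt{n+1}$.
\item[\rm(d)] We have
\[
\lim_{d\to\infty}\sup_n\P(D^d_n<0)=0\qquad\text{and}\qquad
\lim_{\eps\downarrow0}\ \sup_{d\ge1,\ n\le\eps^{-2}}\eps\,\E(D^d_n)^-=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The law $\bar a$ of the difference of two independent $a$-jumps is symmetric,
has variance $2\varsigma^2$, and is irreducible by \eqref{ass}(i). The process
$D^d$ is the $\bar a$-walk started at $d$ and absorbed at $0$. Hence (a)
consists of the classical bounds on hitting times and transition probabilities
\cite[P32.4, P7.6]{Spi}.

Let $\psi$ be $2\varsigma^2$ times the potential kernel of $\bar a$. By
\cite[P13.3, P28.8, P29.2]{Spi},
\begin{equation}\label{psi}
\psi(0)=0,\qquad\lim_{|x|\to\infty}\frac{\psi(x)}{|x|}=1,\qquad
\sum_y\bar a(y)\psi(x+y)=\psi(x)+2\varsigma^21_{\{x=0\}}.
\end{equation}
Thus $\E\psi(D^d_n)=\psi(d)$, and for every $\theta>0$,
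\begin{equation}\label{psi2}
\big|\E|D^d_n|-\psi(d)\big|\le\theta\,\E|D^d_n|+C_\theta\P(D^d_n\ne0).
\end{equation}
Taking $\theta=1/2$ gives (b).

Let $\tau$ be the absorption time of $D^1$. By optional stopping and (a), the
first quantity in (c) is at most
$\E(Y^x_{\tau\wedge n}-x)^2=\varsigma^2\E[\tau\wedge n]\le C\sqrt n$. The bound
on the second follows from the cases $x=0,1$, and the bound on the third from
the Cauchy-Schwarz inequality.

Since $\E D^d_n=d$, we have $2\E(D^d_n)^-=\E|D^d_n|-d$. By \eqref{psi2}, (b) and
the inequality $y^-\le(y-d)^2/(4d)$,
\begin{equation}\label{neg}
\E(D^d_n)^-\le\min\{C\theta d+C_\theta,\ Cn/d\}\qquad(\theta>0).
\end{equation}
Use the first bound for $d\le k/\eps$ and the second for $d>k/\eps$, and let
$\eps\downarrow0$, $\theta\downarrow0$, $k\to\infty$ in this order. This gives
the second limit in (d). For the first, fix $\gamma>0$. If $n\le\gamma d^2$,
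then $\P(D^d_n<0)\le C\gamma$ by Chebyshev's inequality. If $n>\gamma d^2$, then
$\P(-\gamma d\le D^d_n<0)\le C\sqrt\gamma$ by (a), while
$\sup_n\P(D^d_n<-\gamma d)\to0$ as $d\to\infty$ by \eqref{neg}.
\end{proof}

The process $\max_{x\in A}Y^x_n$ is a submartingale. It differs from $Y^0_n$ by
at most $\sum_{-\|A\|\le w<\|A\|}|Y^{w+1}_n-Y^w_n|$, so by (b) its mean is
bounded in absolute value by $C\|A\|$. The limits \eqref{speeds} therefore exist
and are finite. They are distinct if $\nu$ charges a set with two or more
elements, because $\E|D^d_n|\ge d$.

The next lemma says that macroscopic crossings remain unlikely when the law is
weighted by the distance between two initially adjacent walks.

\begin{lemma}[Crossings under a weighted law]\label{L:cross}
For every $\kappa>0$,
\[
\lim_{\eps\downarrow0}\ \sup\big\{\E\big[|D^1_n|;\,Y^u_n>Y^v_n\big]:
n\le\eps^{-2},\ v-u\ge\kappa/\eps\big\}=0.
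\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $k:=n\wedge\lfloor\delta\eps^{-2}\rfloor$ and
$E:=\{Y^v_k-Y^u_k<\kappa/(2\eps)\}$. The Markov property and
Lemma~\ref{L:two}(b),(c) give
\[
\E[|D^1_n|;E]\le C\,\E[|D^1_k|;E]
\le\frac{C\eps}\kappa\,\E\big[|D^1_k|\,(|Y^u_k-u|+|Y^v_k-v|)\big]
\le\frac{C\sqrt{\delta+\eps^2}}{\kappa}.
\]
If $k=n$, then $\{Y^u_n>Y^v_n\}\subset E$. Otherwise let $\omega_\eps$ be the
supremum of $\P(D^d_j<0)$ over $j\ge0$ and $d\ge\kappa/(2\eps)$. By the
Cauchy-Schwarz inequality and the Markov property at time $k$,
\[
\E[|D^1_n|;E^c,\,Y^u_n>Y^v_n]
\le\E[(D^1_n)^2]^{1/2}\big(\P(D^1_k\ne0)\,\omega_\eps\big)^{1/2}
\le C\delta^{-1/4}\omega_\eps^{1/2}.
\]
Lemma~\ref{L:two}(d) gives $\omega_\eps\to0$. Now let $\delta\downarrow0$.
\end{proof}

\subsection{Density estimates}

Let $\xi^B_n$ be the set of positions at time $n$ of the paths of $N_\eps$
started in $B\times\{0\}$. Define $\bar\xi^B_n$ in the same way, using the
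larger offspring sets $O_z\cup\{X_z\}$. Then $\bar\xi^B_n$ contains $\xi^B_n$
and all $Y^x_n$ with $x\in B$. We write $\xi^x$ for $\xi^{\{x\}}$.

For $z=(x,s)$ and $n>s$, put $K_z:=|X_z|\vee\|A_z\|$ and
\[
V_n(z):=\chi_z\sum_{w=x-K_z}^{x+K_z-1}\big|Y^{w+1,s+1}_n-Y^{w,s+1}_n\big|,
\qquad
U_n(z):=\chi_z\sum_{w=x-K_z}^{x+K_z-1}1_{\{Y^{w+1,s+1}_n\ne Y^{w,s+1}_n\}}.
\]
These variables are independent of $\Fi_s$. Since $\E K_z<\infty$,
Lemma~\ref{L:two} gives
\begin{equation}\label{UV}
\E V_n(z)\le C\eps,\qquad\E U_n(z)\le C\eps(n-s)^{-1/2}.
\end{equation}
Consider the web paths started at time $s+1$ from $x+(O_z\cup\{X_z\})$. At time
$n$ they occupy at most $1+U_n(z)$ sites. One of these sites is $Y^{x,s}_n$, and
all are within distance $V_n(z)$ of it.

For $\zeta=\xi^B$ or $\zeta=\bar\xi^B$, define
\[
\zeta_{s,n}:=\{Y^{x,s}_n:x\in\zeta_s\}\qquad(0\le s\le n).
\]
Here branching acts until time $s$ and is then switched off. In particular,
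$\zeta_{0,n}=\{Y^x_n:x\in B\}$ and $\zeta_{n,n}=\zeta_n$. For finite $B$, the
preceding observation gives
\begin{equation}\label{step}
|\zeta_{s+1,n}|\le|\zeta_{s,n}|+\sum_{x\in\zeta_s}U_n(x,s),\qquad
|\max\zeta_{s+1,n}-\max\zeta_{s,n}|\le\sum_{x\in\zeta_s}V_n(x,s).
\end{equation}

\begin{lemma}[Density decay]\label{L:dens}
For $n\le T\eps^{-2}$, and for $\zeta=\xi^0$ or $\zeta=\bar\xi^0$,
\[
\rho_n:=\P(0\in\bar\xi^\Z_n)\le\frac{C_T}{\sqrt{n+1}},\qquad
\E|\zeta_n|\le1+C_T\eps\sqrt n,\qquad
\E|\max\zeta_n-Y^0_n|\le C_T\eps n.
\]
\end{lemma}

\begin{proof}
Let $B=\{1,\dots,k\}$ and $u_n:=\E|\bar\xi^B_n|$. By Lemma~\ref{L:two}(a),
$\E|\bar\xi^B_{0,n}|\le v_n:=1+Ck(n+1)^{-1/2}$. Summing \eqref{step} over $s$
and using \eqref{UV}, we obtain
\begin{equation}\label{renew}
u_n\le\E|\bar\xi^B_{0,n}|+C\eps\sum_{s<n}u_s(n-s)^{-1/2}.
\end{equation}
For $\lambda>0$,
\[
\eps\sum_{s<n}v_s\,e^{-\lambda\eps^2(n-s)}(n-s)^{-1/2}\le C\lambda^{-1/2}v_n.
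\]
Indeed, for $s\ge n/2$ we use $v_s\le\sqrt2\,v_n$ and compare with an integral.
For $s<n/2$ we use $\sum_{s<n}v_s\le2nv_n$ and
$\eps\sqrt n\,e^{-\lambda\eps^2n/2}\le\lambda^{-1/2}$. So for a large constant
$\lambda$, induction on $n$ gives $u_n\le2v_ne^{\lambda\eps^2n}$.

By translation invariance,
$k\rho_n\le\sum_{i\in\Z}\E|\bar\xi_n^{B+ik}\cap B|=u_n$. Letting $k\to\infty$
proves the first bound. For $k=1$, inserting $u_s\le C_T$ in \eqref{renew}
proves the second. The third then follows from \eqref{step} and \eqref{UV}.
\end{proof}

\begin{lemma}[Descendants of a half-line]\label{L:half}
Let $H:=\Z\cap(-\infty,0]$. For $1\le n\le\eps^{-2}$ and $0<m\le1/\eps$,
\[
\P\big(\bar\xi^H_t\cap(m,\infty)\ne\emptyset\text{ for some }t\le n\big)
\le C\sqrt n/m.
\]
\end{lemma}

\begin{proof}
We first consider the single time $n$. If $\bar\xi^H_{0,n}$ meets $(m,\infty)$,
then either $Y^0_n>m$, or $Y^x_n>m\ge Y^{x+1}_n$ for some $x<0$. By translation
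invariance and Lemma~\ref{L:two}(c), this has probability at most
\[
\P(Y^0_n>m)+\sum_{x<0}\P(Y^0_n+x>m,\ D^1_n\ne0)
\le\frac{\E|Y^0_n|}{m}+\frac{\E[(Y^0_n)^2;D^1_n\ne0]}{4m}\le\frac{C\sqrt n}m.
\]
If $\bar\xi^H_{s+1,n}$ meets $(m,\infty)$ and $\bar\xi^H_{s,n}$ does not, then
some $x\in\bar\xi^H_s$ satisfies $Y^{x,s}_n\le m<Y^{x,s}_n+V_n(x,s)$. By
independence and translation invariance, this has probability at most
\[
\rho_s\sum_{x\in\Z}\P\big(m-V_n(0,s)<Y^{0,s}_n+x\le m\big)
=\rho_s\,\E V_n(0,s)\le C\eps(s+1)^{-1/2}.
\]
Summing over $s<n$ and using $\eps\le1/m$, we find that $\bar\xi^H_n$ meets
$(m,\infty)$ with probability at most $C\sqrt n/m$.

For the maximal inequality we may assume $m\ge3\varsigma\sqrt n$. At the first
time that $\bar\xi^H$ meets $(m,\infty)$, choose the least point of the
intersection and follow the web path from it. By Chebyshev's inequality, this
path lies in $(m/2,\infty)$ at time $n$ with conditional probability at least
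$1/2$. Now apply the bound for time $n$ with $m/2$ in place of $m$.
\end{proof}

\subsection{The rightmost particle}

Let $R^x_n:=\max\xi^x_n$. We first expand $R^x_n$ over macroscopically short
times.

\begin{lemma}[First order expansion]\label{L:first}
There is a function $\omega$, with $\omega(h)\to0$ as $h\downarrow0$, such that
for $0<h\le1$ and all $f\in C^2(\R)$ with $|f'|,|f''|\le1$,
\begin{gather}
\limsup_{\eps\downarrow0}\sup_{n\le h\eps^{-2}}
\big|\E f(\eps R^0_n)-\E f(\eps Y^0_n)-\varsigma^2\eps^2n\,b_+f'(0)\big|
\le h\,\omega(h),\label{firstA}\\
\limsup_{\eps\downarrow0}\sup_{n\le h\eps^{-2}}\ \sup_{y<x}\
\eps\,\E(R^y_n-R^x_n)^+\le h\,\omega(h).\label{firstB}
\end{gather}
\end{lemma}

\begin{proof}
Fix $1\le n\le h\eps^{-2}$. For $z=(x,s)$ with $s<n$, let
\[
J_n(z):=\max_{w\in O_z}Y_n^{x+w,s+1}-Y_n^{x,s}.
\]
Then $|J_n(z)|\le V_n(z)$ and $\E J_n(z)=\eps\beta(n-s-1)$, where
$\beta(k):=\sum_A\nu(A)\E[\max_{w\in A}Y^w_k]$ tends to $\varsigma^2b_+$. Write
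$J^x_s:=J_n(Y^x_s,s)$ and $V^x_s:=V_n(Y^x_s,s)$.

\medskip\noindent{\bf Step 1: the expansion.}
Let $F:\R^2\to\R$ be $1$-Lipschitz in each variable, and let
\[
\Delta_s:=F(Y^x_n+J^x_s,\,Y^y_n+J^y_s)-F(Y^x_n,Y^y_n).
\]
We claim that
\begin{equation}\label{expand}
\eps\,\Big|\E F(R^x_n,R^y_n)-\E F(Y^x_n,Y^y_n)-\sum_{s<n}\E\Delta_s\Big|
\le Ch^{3/2}.
\end{equation}
Put $F_s:=F(\max\xi^x_{s,n},\max\xi^y_{s,n})$ and
$e_s:=|\bar\xi^x_s|+|\bar\xi^y_s|-2$. If $e_s=0$, then $\xi^x_s=\{Y^x_s\}$ and
$\xi^y_s=\{Y^y_s\}$, so $F_{s+1}-F_s=\Delta_s$. If $e_s\ge1$, then \eqref{UV}
and \eqref{step} bound the $\Fi_s$-conditional expectations of $|F_{s+1}-F_s|$
and $|\Delta_s|$ by $C\eps(e_s+2)\le3C\eps e_s$. Lemma~\ref{L:dens} gives
$\E e_s\le C\sqrt h$. Summing over $s$ proves \eqref{expand}.

\medskip\noindent{\bf Step 2: proof of \eqref{firstA}.}
Take $x=0$ and $F(u,v)=f(\eps u)/\eps$. Then
\[
|\Delta_s-f'(0)J^0_s|\le V^0_s\,\min\{2,\ \eps|Y^0_n|+\eps V^0_s\}.
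\]
Condition on the marks at the site $z=(Y^0_s,s)$, with $\chi_z=1$ and $K_z=K$.
These marks and $V^0_s$ are independent of $Y^0_s$. We have
$|Y^0_n|\le|Y^0_s|+K+|Y^0_n-Y^0_{s+1}|$. Lemma~\ref{L:two}(b),(c) therefore
bounds the conditional mean of $V^0_s$ by $CK$, and those of $(V^0_s)^2$ and
$V^0_s|Y^0_n|$ by $CK^2\sqrt n$. Hence
\[
\eps\sum_{s<n}\big|\E\Delta_s-\eps f'(0)\beta(n-s-1)\big|
\le Ch\,\E\big[\min\{K_z,K_z^2\sqrt h\}\big].
\]
The last expectation tends to $0$ with $h$, by dominated convergence. Since
$\eps^2\sum_{k<\eps^{-2}}|\beta(k)-\varsigma^2b_+|\to0$, \eqref{firstA} follows
from \eqref{expand}.

\medskip\noindent{\bf Step 3: proof of \eqref{firstB}.}
Take $y<x$ and $F(u,v)=(v-u)^+$. By Lemma~\ref{L:two}(d),
$\eps\E F(Y^x_n,Y^y_n)\to0$ uniformly in $x,y,n$. Also,
\begin{equation}\label{Delta}
\Delta_s\le(V^x_s+V^y_s)\,1_{\{Y^y_n+J^y_s>Y^x_n+J^x_s\}}.
\end{equation}
Fix $\kappa>0$, condition on $\Fi_s$, and let $G_s:=Y^x_s-Y^y_s$. If $G_s=0$,
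then $\Delta_s=0$. In all cases $\E[\Delta_s\mid\Fi_s]\le C\eps$.

Suppose that $G_s\ge\kappa/\eps$, and let $K,K'$ be the values of $K_z$ at the
sites $(Y^x_s,s)$ and $(Y^y_s,s)$. The event $\{K\vee K'>k\}$ contributes at
most $C\eps\,\E[K;K\vee K'>k]$ to the conditional mean of the right side of
\eqref{Delta}. On its complement, the event in \eqref{Delta} implies that
$Y_n^{u,s+1}>Y_n^{v,s+1}$ for some $u,v$ with $|u-Y^y_s|\le k$ and
$|v-Y^x_s|\le k$. This contributes at most $4k(2k+1)^2\eps$ times the supremum
in Lemma~\ref{L:cross}, taken with $\kappa/2$, once $\eps$ is small. Letting
$\eps\downarrow0$ and then $k\to\infty$, we see that
$\E[\Delta_s\mid\Fi_s]\le o(\eps)$ uniformly on $\{G_s\ge\kappa/\eps\}$.

Finally, Lemma~\ref{L:two}(a),(d) gives, uniformly in $x,y,s$,
\[
\P(G_s\ne0,\ G_s<\kappa/\eps)
\le\frac{C\kappa}{\eps\sqrt{s+1}}+\frac\eps\kappa\,\E G_s^-
=\frac{C\kappa}{\eps\sqrt{s+1}}+o(1).
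\]
Thus $\eps\sum_{s<n}\E\Delta_s\le C\kappa+o(1)$. As $\kappa$ is arbitrary,
\eqref{firstB} follows from \eqref{expand}.
\end{proof}

The errors in Lemma~\ref{L:first} are $o(h)$, so they can be added over $1/h$
consecutive intervals. This gives the key estimate.

\begin{proposition}[Asymptotic monotonicity]\label{P:mono}
For every $T<\infty$,
\[
\lim_{\eps\downarrow0}\ \sup_{n\le T\eps^{-2}}\ \sup_{x,y\in\Z}\
\eps\big[\E(R^y_n-R^x_n)^+-(y-x)^+\big]=0.
\]
\end{proposition}

\begin{proof}
Let $B$ be finite with $x=\max B$. Then
$0\le\max\xi^B_n-R^x_n\le\sum_{y\in B}(R^y_n-R^x_n)^+$. So \eqref{firstB}, and
\eqref{firstA} with $f(u)=u$, give
\begin{equation}\label{maxB}
\big|\eps\,\E[\max\xi^B_n-\max B]-\varsigma^2\eps^2nb_+\big|
\le2|B|\,\big(h\omega(h)+o(1)\big),
\end{equation}
uniformly in $B$ and $n\le h\eps^{-2}$.

Now let $|B|\le2$ and $n\le T\eps^{-2}$. Split $[0,n]$ into at most $1+2T/h$
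intervals of length at most $h\eps^{-2}$, and apply \eqref{maxB} conditionally
on each of them. The expected number of particles is at most $C_T$ at all times,
by Lemma~\ref{L:dens}. Letting $\eps\downarrow0$ and then $h\downarrow0$, we
conclude that the left side of \eqref{maxB} tends to $0$ uniformly in $|B|\le2$
and $n\le T\eps^{-2}$. It remains to subtract the cases $B=\{x,y\}$ and
$B=\{x\}$, since $(R^y_n-R^x_n)^+=\max\xi_n^{\{x,y\}}-R^x_n$.
\end{proof}

\section{The lower bound}\label{S:low}

In this section and the next, $n_\eps$ satisfies \eqref{cond} and
$\Xc_\eps:=S_\eps N_\eps^{[n_\eps]}$. We use Theorem~\ref{T:tight} below, which
states that $\Xc_\eps$ satisfies \eqref{crit}.

\subsection{Convergence of the left and right edges}

For $t\in\R$, let $[t]:=\lfloor t/(\varsigma^2\eps^2)\rfloor$. For $x\in\Z$ and
real $s\le t$, let $L_{s,t}(x)$ and $R_{s,t}(x)$ be the smallest and largest
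positions at time $[t]$ of the paths of $N_\eps$ from $(x,[s])$. The letter $P$
stands for either $L$ or $R$. Proposition~\ref{P:mono} and its mirror image say
that, for fixed $s\le t$ and uniformly in $x,y$,
\begin{equation}\label{mono}
\eps\,\E\big(P_{s,t}(y)-P_{s,t}(x)\big)^+\le\eps(y-x)^++o(1).
\end{equation}
For $z=(q,s)\in\Q^2$, let $l^\eps_z$ and $r^\eps_z$ be the lower and upper
envelopes of the rescaled paths from $(\lfloor q/\eps\rfloor,[s])$.

\begin{lemma}
The families $(l_z^\eps)$ and $(r_z^\eps)$ are tight in $\Pi$, and their limit
points are real valued.
\end{lemma}

\begin{proof}
The process $\max\bar\xi^0_n$ is a submartingale. By Lemma~\ref{L:dens} its
$L^1$ norm is at most $C_T/\eps$ for $n\le T\eps^{-2}$. Doob's inequality and
its mirror image show that the envelopes are bounded in probability on bounded
time intervals. By Lemma~\ref{L:half}, with probability at least
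$1-C\sqrt h/\kappa$ they move by at most $\kappa$ during their first $h$ units
of time. For small $\eps$, the rescaled paths from $z$, with their first $h/2$
units of time removed, belong to $\Xc_\eps$. So \eqref{crit} controls the
modulus of continuity of these paths, and hence that of their envelopes.
\end{proof}

Given any sequence $\eps\downarrow0$, pass to a subsequence along which
\begin{equation}\label{skor}
\big(\Xc_\eps,(l^\eps_z,r^\eps_z)_{z\in\Q^2}\big)\longrightarrow
\big(\Ni^*,(l_z,r_z)_{z\in\Q^2}\big)
\end{equation}
in law. By Skorohod's representation theorem, we may realise the marks for all
these $\eps$ on one probability space so that \eqref{skor} holds almost surely.
We work along this subsequence until the end of Section~\ref{S:up}.

Let $p$ be one of the limit paths $l_z,r_z$, and let $P$ be the corresponding
letter. For $s\ge\sigma_p$, write $\mathsf p(s)\in\Z$ for the position at time
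$[s]$ of the unscaled discrete edge that converges to $p$. It is
$\Fi_{[s]}$-measurable. At time $[s]$, the expected number of particles
descending from $z$ is bounded, by Lemma~\ref{L:dens}, and $\mathsf p(s)$ is the
extreme one. Applying \eqref{mono} to each of these particles, we get
\begin{equation}\label{restart}
\eps P_{s,t}(\mathsf p(s))\to p(t)\quad\text{in probability}
\qquad(\sigma_p\le s\le t).
\end{equation}

\begin{theorem}[Convergence of the edges]\label{T:edges}
The paths $(l_z,r_z)_{z\in\Q^2}$ are left-right coalescing Brownian motions with
drifts $b_-$ and $b_+$.
\end{theorem}

\begin{proof}
Let $\Gi_t$ be generated by all the limit paths up to time $t$. We check the
conditions of Proposition~\ref{P:char}.

\medskip\noindent{\bf Condition (i).}
By symmetry, let $p$ have type r. The variable
$R_{s,t}(\mathsf p(s))-\mathsf p(s)$ is independent of $\Fi_{[s]}$ and has the
law of $R^0_{[t]-[s]}$. By \eqref{restart}, $p(t)-p(s)$ is independent of
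$\Gi_s$ and has the law of $r_{(0,0)}(t-s)$. Being continuous, $p$ is a
$(\Gi_t)$-Brownian motion with some drift $b$ and variance $v\ge0$. For bounded
$f$, \eqref{firstA} and the central limit theorem give
\[
\E f(r_{(0,0)}(t))=\E f(B_t)+b_+tf'(0)+o(t)\qquad(t\downarrow0),
\]
where $B$ is a standard Brownian motion. Hence
$\frac v2f''(0)+bf'(0)=\frac12f''(0)+b_+f'(0)$ for all such $f$, so $v=1$ and
$b=b_+$.

\medskip\noindent{\bf Condition (ii).}
Fix $\delta>0$ and a small $h>0$. Let $t=s+h$, $c=h^{1/4}$ and
$\phi(u)=(-c)\vee u\wedge c$. For $|x-y|\ge\delta/\eps$, consider
\[
\E\big[\phi\big(\eps(P_{s,t}(x)-x)\big)\,\phi\big(\eps(P'_{s,t}(y)-y)\big)\big].
\]
Replacing the two edges by the web paths from the same sites changes this by at
most $Cch$, by Lemma~\ref{L:dens}. The web paths can be coupled with independent
walks until they meet. By Kolmogorov's inequality they meet by time $[t]$ with
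probability at most $Ch/\delta^2$. For independent walks the expectation tends
to $0$, because $\phi$ is odd. So the expectation above is at most
$C_\delta h^{5/4}+o(1)$ in absolute value, uniformly in $x$ and $y$.

Write $\Delta p:=p(t)-p(s)$. By \eqref{restart},
\[
\big|\E[\phi(\Delta p)\phi(\Delta p')\mid\Gi_s]\big|\le C_\delta h^{5/4}
\qquad\text{on }\{|p(s)-p'(s)|>\delta\}.
\]
By (i), $\phi(\Delta p)$ differs from $\Delta p-\E\Delta p$ by $O(h)$ in
conditional $L^2$ norm. The same bound therefore holds for
$\E[\Delta\langle p,p'\rangle\mid\Gi_s]$.

Let $\varphi$ be bounded, continuous, and zero on $[-\delta,\delta]$. Consider
the Riemann sums with mesh $h$ for
$\int\varphi(p-p')\,\di\langle p,p'\rangle$ over a bounded interval. The
conditional means of their terms add up to $O(h^{1/4})$. The centred terms have
total variance $O(h)$, because $|\Delta\langle p,p'\rangle|\le h$. Hence the
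integral vanishes, which gives (ii).

\medskip\noindent{\bf Condition (iii).}
Suppose that the types of $(p,p')$ are not $({\rm r},{\rm l})$. By \eqref{mono}
and the inequality $L_{s,t}\le R_{s,t}$,
\[
\eps\,\E\big[\big(P_{s,t}(\mathsf p(s))-P'_{s,t}(\mathsf p'(s))\big)^+
\bigm|\Fi_{[s]}\big]\le\eps(\mathsf p(s)-\mathsf p'(s))^++o(1).
\]
Multiply by a nonnegative, compactly supported continuous function of finitely
many rescaled edge positions up to time $s$, including $\eps\mathsf p(s)$ and
$\eps\mathsf p'(s)$. Then \eqref{restart} and Fatou's lemma show that
$(p-p')^+$ is a supermartingale. It is continuous and nonnegative, so it stays
at zero once it is zero.
\end{proof}

From now on, $\Ni$ is the Brownian net built from these paths as in
Theorem~\ref{T:known}.

\subsection{Proof of the lower bound}

\begin{theorem}[Lower bound]\label{T:low}
Almost surely, $\Ni\subset\Ni^*$.
\end{theorem}

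\begin{proof}
Fix the types and starting points of $p_0,\dots,p_k$. Also fix deterministic
times $u_1<\dots<u_k$ with $u_i>\sigma_{p_{i-1}}\vee\sigma_{p_i}$. Let $E$ be
the event that $p_{i-1}(u_i)=p_i(u_i)$ for all $i$, and on $E$ let $\pi$ be the
resulting hopping path. We first show that $\pi\in\Ni^*$ a.s.\ on $E$.

Take deterministic times $\sigma_{p_0}=t_0<t_1<\dots<t_m$ that include all the
$u_i$. Let $p^i$ be the path that $\pi$ follows on $[t_i,t_{i+1}]$, and let
$P^i$ be its letter. Define
\[
x_0:=\mathsf p^0(t_0),\qquad x_{i+1}:=P^i_{t_i,t_{i+1}}(x_i).
\]
Some path of $N_\eps$ visits all the sites $(x_i,[t_i])$. We claim that
$\eps x_i\to\pi(t_i)$ in probability on $E$.

Suppose this holds for $i$, and put $y_i:=\mathsf p^i(t_i)$. Then
$\eps(x_i-y_i)\to0$ in probability on $E$. Both $x_i$ and $y_i$ are
$\Fi_{[t_i]}$-measurable, so \eqref{mono} gives, for all $\gamma,\gamma'>0$,
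\[
\P\big(\eps|x_{i+1}-P^i_{t_i,t_{i+1}}(y_i)|>\gamma,\ \
\eps|x_i-y_i|\le\gamma'\big)\le\gamma'/\gamma+o(1).
\]
Together with \eqref{restart}, this proves the claim for $i+1$.

For small $\eps$, the part of the discrete path after time $[t_1]$ belongs to
$N_\eps^{[n_\eps]}$. By \eqref{skor}, a.s.\ on $E$, the set $\Ni^*$ contains a
path that starts at time $t_1$ and agrees with $\pi$ at $t_1,\dots,t_m$. Keep
$t_1$ fixed and let the other times become dense in $[t_1,\infty)$. As $\Ni^*$
is compact, it contains the restriction of $\pi$ to $[t_1,\infty)$. Letting
$t_1\downarrow t_0$ gives $\pi\in\Ni^*$.

By Fubini's theorem, the following now holds a.s.\ for all choices of
$p_0,\dots,p_k$: for Lebesgue-a.e.\ increasing $k$-tuple of intersection times,
the hopping path lies in $\Ni^*$. Every neighbourhood of an intersection time of
$p_{i-1}$ and $p_i$ contains a set of intersection times of positive measure.
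This is Theorem~\ref{T:known}(d) for different types, and follows from
coalescence for equal types. Hopping paths depend continuously on their hopping
times, and $\Ni^*$ is closed. So $\Ni^*$ contains all hopping paths, and
therefore their closure $\Ni$.
\end{proof}

\section{The upper bound}\label{S:up}

We show that no path of $\Ni^*$ enters a wedge from outside. This rests on two
lemmas about dual paths.

\subsection{Limit paths and dual paths}

\begin{lemma}[No crossing of dual paths]\label{L:nocross}
Almost surely, for all $\pi\in\Ni^*$ and $z=(y,t_0)\in\Q^2$ with
$t_0>\sigma_\pi$: if $\pi(t_0)>y$, then $\pi\ge\hat r_z$ on $(\sigma_\pi,t_0]$;
and if $\pi(t_0)<y$, then $\pi\le\hat l_z$ on $(\sigma_\pi,t_0]$.
\end{lemma}

\begin{proof}
Fix rationals $s_0<s<t_0$, $q$ and $M$. Let $B_\eps$ be the set of sites in
$[-M/\eps,q/\eps]$ that are visited at time $[s]$ by paths of $N_\eps$ started
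at time $[s_0]$. This set is $\Fi_{[s]}$-measurable, and $\E|B_\eps|$ is bounded
by Lemma~\ref{L:dens}. By \eqref{mono},
\[
\eps\sum_{x\in B_\eps}
\big(R_{s,t_0}(x)-R_{s,t_0}(\lfloor q/\eps\rfloor)\big)^+\to0\quad\text{in }L^1.
\]
Along a further subsequence, this holds a.s.\ for all choices of the rational
parameters. Every $\pi\in\Ni^*$ is a limit of rescaled paths of $N_\eps$. Hence
a.s., for all $\pi\in\Ni^*$ and all rationals $q$ and $\sigma_\pi<s<t_0$,
\begin{equation}\label{sandwich}
-\infty<\pi(s)<q\quad\Longrightarrow\quad\pi(t_0)\le r_{(q,s)}(t_0).
\end{equation}

Suppose that $\pi(t_0)>y$ and that $\pi<\hat r_z$ somewhere in
$(\sigma_\pi,t_0)$. By continuity there are rationals $s\in(\sigma_\pi,t_0)$ and
$q$ with $-\infty<\pi(s)<q<\hat r_z(s)$. Then \eqref{sandwich} and
Theorem~\ref{T:known}(c) give $\pi(t_0)\le r_{(q,s)}(t_0)\le y$, a
contradiction. The second assertion is the mirror image of the first.
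\end{proof}

\begin{lemma}[No time spent on dual paths]\label{L:notime}
Almost surely, for all $z=(y,t_0)\in\Q^2$ and all rational $s_0<t_0$, the set
\[
\{u\in(s_0,t_0):\pi(u)=\hat r_z(u)\text{ for some }\pi\in\Ni^*
\text{ with }\sigma_\pi<s_0\}
\]
has Lebesgue measure zero.
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to show that a fixed $u\in(s_0,t_0)$ lies in
this set with probability zero. Let $\Gi^u$ be generated by the paths $r_{z'}$
that start strictly after time $u$. For rational $s\in(u,t_0)$,
Theorem~\ref{T:known}(c) gives
\[
\hat r_z(s)=\sup\{q\in\Q:r_{(q,s)}(t_0)<y\}\quad\text{a.s.},
\]
because a.s.\ $r_{(q,s)}(t_0)\ne y$ for all $q\in\Q$. By continuity,
$\hat r_z(u)$ is a.s.\ equal to a $\Gi^u$-measurable variable.

For a bounded open interval $I$, let $E_I$ be the event that $\pi(u)\in I$ for
some $\pi\in\Ni^*$ with $\sigma_\pi<s_0$. Let $E^\eps_I$ be the event that a
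path of $N_\eps$ started at time $[s_0]$ lies in $I/\eps$ at time $[u]$. By
\eqref{skor}, $1_{E_I}\le\liminf1_{E^\eps_I}$. By Lemma~\ref{L:dens},
$\P(E^\eps_I)\le C'(|I|+\eps)$, where $C'$ depends on $u-s_0$. Moreover,
$E^\eps_I$ is independent of the edges $r^\eps_{z'}$ for which $z'$ is later
than $u$. Applying Fatou's lemma, with nonnegative bounded continuous functions
of finitely many of these edges, we obtain $\P(E_I\mid\Gi^u)\le C'|I|$.

The probability that we wish to bound is thus at most
\[
\sum_{j\in\Z}\P\big(\{j\delta\le\hat r_z(u)<(j+1)\delta\}
\cap E_{((j-1)\delta,(j+1)\delta)}\big)\le2C'\delta
\]
for every $\delta>0$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{theorem}[Upper bound]\label{T:up}
Almost surely, $\Ni^*\subset\Ni$.
\end{theorem}

\begin{proof}
Suppose that $\pi\in\Ni^*$ enters the wedge $W$ of $\hat r$ and $\hat l$ from
outside. Thus $(\pi(s),s)\notin\overline W$ and $(\pi(t),t)\in W$ for some
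$\sigma_\pi<s<t$. Since $W$ is open, we may take $t$ rational and choose
rationals $y,y'$ with $\hat r(t)<y<\pi(t)<y'<\hat l(t)$. By
Lemma~\ref{L:nocross} and Theorem~\ref{T:known}(c),
\begin{equation}\label{squeeze}
\hat r\le\hat r_{(y,t)}\le\pi\le\hat l_{(y',t)}\le\hat l
\qquad\text{on }(\sigma_\pi,t].
\end{equation}
Because $(\pi(s),s)\notin\overline W$, the bottom time $T$ of $W$ must satisfy
$T>s$. At time $T$ all five paths in \eqref{squeeze} agree.

Choose a rational $s_0\in(\sigma_\pi,T)$. By Theorem~\ref{T:known}(d), the paths
$\hat r_{(y,t)}$ and $\hat l_{(y',t)}$ agree on a subset of $(s_0,t)$ of
positive measure. By \eqref{squeeze}, $\pi=\hat r_{(y,t)}$ on this subset, which
contradicts Lemma~\ref{L:notime}. The theorem now follows from
Theorem~\ref{T:known}(b).
\end{proof}

\section{Tightness}\label{S:tight}

\subsection{A multiscale argument}

\begin{theorem}[Tightness]\label{T:tight}
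Assume \eqref{ass} and \eqref{cond}. Then $\Xc_\eps=S_\eps N_\eps^{[n_\eps]}$
satisfies \eqref{crit}.
\end{theorem}

\begin{proof}
We work in lattice units and omit the constant factor $\varsigma^2$ from the
time scale. Fix $M\ge1$ and $0<\kappa\le1/2$, and write
$\bar\pi:=\pi^{M/\eps}$. It suffices to show that, outside an event of
probability at most $C_M\delta^{1/10}+o(1)$,
\begin{equation}\label{osc}
|\bar\pi(t)-\bar\pi(s)|\le360\kappa/\eps
\end{equation}
for all $\pi\in N_\eps^{[n_\eps]}$ and all
$\sigma_\pi\le s\le t\le s+\delta\eps^{-2}$ with $|s|\le M\eps^{-2}$. We may
assume that $(2\delta)^{1/10}\le\kappa$.

\medskip\noindent{\bf Step 1: the scales.}
Put $\delta_j:=\eps^22^j$. Let $j_0$ be the largest $j\ge0$ with
$2^{j+1}-2\le n_\eps$, and let $J$ be the smallest $j$ with
$\delta_j\ge\delta$. Then $h_\eps/4\le\delta_{j_0}\le h_\eps$. For small $\eps$
we have $j_0\le J$ and $\delta_J\le2\delta$. For $j_0\le j\le J$, set
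\[
\kappa_j:=\kappa\,2^{-(j-j_0)/10}+\delta_j^{1/10},\qquad m_j:=\kappa_j/\eps.
\]
Then $\kappa_j\le1$ and $\sum_j\kappa_j\le30\kappa$. Let
\[
I:=[-(M+6)/\eps,\,(M+6)/\eps],\qquad
\mathcal T:=[-(M+2)\eps^{-2},\,(M+2)\eps^{-2}].
\]
Call an arrow \emph{$j$-long} if its spatial length exceeds $m_j$ and the
interval between its endpoints meets $I$.

\medskip\noindent{\bf Step 2: long arrows.}
Let $F_j$ be the event that a $j$-long arrow starts, at a time in $\mathcal T$,
from a site of age at least $2^j-1$. A given site $z$ has this age with
probability at most $\rho_{2^j-1}\le C2^{-j/2}$, independently of $O_z$. The
number of $x\in\Z$ within distance $\|A\|$ of $I$ is at most
$C_M\eps^{-1}(1+\eps\|A\|)$. Also,
$(1+u)1_{\{u>\kappa_j\}}\le2\kappa_j^{-4}g(u)$. A union bound therefore gives
\[
\P(F_j)\le C_M\eps^{-3}2^{-j/2}\kappa_j^{-4}\sum_Ag(\eps\|A\|)\mu_\eps(A)
=C_M\,\delta_j^{-1/2}\kappa_j^{-4}\Lambda_\eps.
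\]
Using the first term in $\kappa_j$, we obtain
\begin{equation}\label{F}
\sum_{j=j_0}^J\P(F_j)\le C_M\kappa^{-4}\frac{\Lambda_\eps}{\sqrt{h_\eps}}
\sum_{i\ge0}2^{-i/2+2i/5}\longrightarrow0\qquad(\eps\downarrow0).
\end{equation}

\medskip\noindent{\bf Step 3: paths without long arrows.}
Fix a time $u\in\Z$ and a level $c$ with $|c|\le(M+1)/\eps$. Delete all $j$-long
arrows, and consider the particles that descend from
$(\Z\cap(-\infty,c])\times\{u\}$. For $i=1,2,3$, let $\tau_i$ be the first
integer time at which one of them exceeds $c+(2i-1)m_j$. For $i=1,2$, no
particle exceeds $c+2im_j$ at time $\tau_i$, since it would have used a $j$-long
arrow. Apply Lemma~\ref{L:half} at the times $u$, $\tau_1$ and $\tau_2$, using
the strong Markov property. This gives
\[
\P(\tau_3\le u+2^{j+1})\le\big(C\delta_j^{1/2}/\kappa_j\big)^3.
\]
Let $G_j$ be the event that $\tau_3\le u+2^{j+1}$, or that the mirror image of
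this occurs, for some $u\in2^j\Z\cap\mathcal T$ and some $c\in m_j\Z$ with
$|c|\le(M+1)/\eps$. There are at most $C_M\delta_j^{-1}\kappa_j^{-1}$ such pairs
$(u,c)$. Using the second term in $\kappa_j$, we obtain
\begin{equation}\label{G}
\sum_{j=j_0}^J\P(G_j)\le C_M\sum_{j=j_0}^J\delta_j^{1/2}\kappa_j^{-4}
\le C_M\sum_{j\le J}\delta_j^{1/10}\le C_M\delta^{1/10}.
\end{equation}

\medskip\noindent{\bf Step 4: chaining.}
Assume that no $F_j$ and no $G_j$ occurs, and let $\pi,s,t$ be as in
\eqref{osc}. After time $\lfloor s\rfloor$, $\pi$ coincides with a path of
$N_\eps$ that starts at time $\sigma:=\lfloor s\rfloor-n_\eps$. We replace $\pi$
by that path. Let $t_j$ be the smallest multiple of $2^j$ with
$t_j\ge\sigma+2^j-1$. Then
\[
t_{j_0}\le\sigma+2^{j_0+1}-2\le s,\qquad 0<t_{j+1}-t_j\le2^{j+1}.
\]
Since $h_\eps\to0$, for small $\eps$ we also have
$t_{J+1}\ge\sigma+2^{J+1}-1\ge t$, and all the intervals $[t_j,t_j+2^{j+1}]$
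with $j_0\le j\le J$ lie in $\mathcal T$.

From time $t_j$ on, the sites visited by $\pi$ have age at least $2^j-1$. As
$F_j$ does not occur, $\pi$ uses no $j$-long arrow during $[t_j,t_{j+1}]$. We
claim that
\[
|\bar\pi-\bar\pi(t_j)|\le6m_j\qquad\text{on }[t_j,t_{j+1}].
\]
The upper bound on $\bar\pi$ is trivial if $\pi(t_j)>M/\eps$. Otherwise let $c$
be the smallest multiple of $m_j$ with $c\ge\bar\pi(t_j)$. Then $\pi(t_j)\le c$,
and as $G_j$ does not occur, $\pi\le c+5m_j\le\bar\pi(t_j)+6m_j$ on this
interval. The lower bound is the mirror image.

Summing over $j$, the oscillation of $\bar\pi$ on
$[t_{j_0},t_{J+1}]\supset[s,t]$ is at most $12\sum_jm_j\le360\kappa/\eps$. In
view of \eqref{F} and \eqref{G}, this proves \eqref{osc}.
\end{proof}

\subsection{Necessity of the tail conditions}

\begin{proposition}[Necessity]\label{P:nec}
Assume \eqref{ass} and $h_\eps\to0$. If $(S_\eps N_\eps^{[n_\eps]})$ is tight,
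then
\[
\eps^{-3}(1+n_\eps)^{-1/2}\,\mu_\eps\{A:\|A\|>1/\eps\}\to0.
\]
\end{proposition}

\begin{proof}
Call a site of $[0,1/\eps]\times[0,\eps^{-2})$ \emph{bad} if it has age at least
$n_\eps$ and emits an arrow of length greater than $1/\eps$. Let $p_\eps$ be the
probability that a bad site exists. A bad site yields a rescaled path that
starts in $[0,1]\times[0,\varsigma^2]$ and moves by more than $1$ in time
$\varsigma^2\eps^2$. The union of a compact family in $\Hi$ is precompact in
$\Pi$, so tightness forces $p_\eps\to0$.

Let $m:=\lceil C_0\sqrt{1+n_\eps}\rceil$ and $k:=\lfloor1/(4\eps m)\rfloor$. By
Lemma~\ref{L:half} and its mirror image, we can choose $C_0$ so that, for small
$\eps$, all paths from a given site stay within distance $m$ of it for $n_\eps$
steps with probability at least $1/2$. Consider the $k$ disjoint subintervals
$[(3i-1)m,(3i+1)m]$, $1\le i\le k$, of $[0,1/\eps]$. Let $Z_t$ be the number of
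them that contain a site of age at least $n_\eps$ at time $t$. Then $Z_t$ is
$\Fi_t$-measurable, $Z_t\le k$, and $\E Z_t\ge k/2$.

Put $q:=\mu_\eps\{A:\|A\|>1/\eps\}$, and let $E_t$ be the event that there is no
bad site before time $t$. By concavity,
$1-(1-q)^{Z_t}\ge(1-(1-q)^k)Z_t/k$. Therefore
\[
p_\eps\ge\sum_{0\le t<\eps^{-2}}\E\big[1-(1-q)^{Z_t};E_t\big]
\ge\eps^{-2}\big(1-(1-q)^k\big)\big(\tfrac12-p_\eps\big).
\]
Since $1-(1-q)^k\ge\frac12\min\{kq,1\}$, it follows that $\eps^{-2}kq\to0$. This
is the assertion.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{T:trim} and \ref{T:main}]
Under \eqref{cond}, the family $(S_\eps N_\eps^{[n_\eps]})$ is tight by
Theorem~\ref{T:tight}. By Theorems~\ref{T:edges}, \ref{T:low} and \ref{T:up},
each of its limit points has the law of $\Ni_{b_-,b_+}$.

Let $X\sim a$ and $A\sim\nu$. Then
\begin{equation}\label{Lam}
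\Lambda_\eps\le\eps^{-2}\E g(\eps|X|)+\eps^{-1}\E g(\eps\|A\|).
\end{equation}
Since $g(u)\le u^2\wedge u$ and $g(u)=u^4$ for $u\le1$, dominated convergence
gives $\Lambda_\eps\to0$. So $n_\eps=\lceil\eps^{-2}\Lambda_\eps\rceil$
satisfies \eqref{cond}. This proves Theorem~\ref{T:trim}(a).

In part (b), we have $h_\eps\asymp\eps^{2-2\alpha}$. If $Z\ge0$ satisfies
$x^\gamma\P(Z>x)\to0$ for some $1<\gamma<4$, then
\[
\E g(\eps Z)=\int_0^\infty g'(u)\,\P(Z>u/\eps)\,\di u=o(\eps^\gamma)
\]
by dominated convergence, because $\int_0^\infty g'(u)u^{-\gamma}\di u<\infty$.
Apply this in \eqref{Lam} with $\gamma=3-\alpha$ and with $\gamma=2-\alpha$. We
find that \eqref{tailsalpha} implies $\Lambda_\eps=o(\eps^{1-\alpha})$, which is
\eqref{cond}, and hence implies convergence. Convergence implies tightness.
Finally, by Proposition~\ref{P:nec}, tightness implies
\[
\eps^{\alpha-3}\big[(1-\eps)\P(|X|>1/\eps)+\eps\,\P(\|A\|>1/\eps)\big]\to0,
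\]
which is \eqref{tailsalpha}. The case $\alpha=0$ is Theorem~\ref{T:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
In both cases $\nu\{A:\|A\|>x\}\le2\P(|X|>x)$, so the second condition in
\eqref{tails} follows from the first. In case (b), clearly $b_\pm=0$. By
\eqref{psi2} and Lemma~\ref{L:two}(a),(b), $\E|D^d_n|\to\psi(d)$. Hence
\[
\E\max\{Y^x_n,Y^y_n\}\to\tfrac12(x+y)+\tfrac12\psi(x-y).
\]
In case (a), \eqref{psi} then gives $b_+=\E\psi(X-X')/(2\varsigma^2)=1$, and
likewise $b_-=-1$.
\end{proof}

\appendix
\section{Proof of the martingale characterization}

\begin{proof}[Proof of Proposition~\ref{P:char}]
Between consecutive starting times, left-right coalescing Brownian motions are
constructed in rounds \cite[Section~2.2]{SS08}. At the start of a round,
identify the paths that have the same type and position. List the remaining
paths from left to right, with l before r in case of a tie. Each l that is
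immediately followed by an r forms a block with it, and every other path is a
block by itself. The blocks move independently, single paths as Brownian motions
with their drift and pairs according to \eqref{sde}. The round ends at the first
time $\tau$ at which paths of different blocks meet. At that time, two paths of
the same type coalesce, or an r passes to the right of an l. Each of these
events happens at most once for a given pair of paths, so there are finitely
many rounds.

Conditions (i)--(iii) are preserved by conditioning at a stopping time. It
therefore suffices to show that our processes have the prescribed law during one
round. By (iii), identified paths stay together, and each pair stays in
$\{l\le r\}$. The occupation time formula gives
$1_{\{p=p'\}}\di\langle p-p'\rangle=0$. With (i) and (ii), this yields
\[
\di\langle p,p'\rangle=1_{\{p=p'\}}\di t.
\]
So each block solves the martingale problem associated with its equation, and
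distinct blocks have zero covariation up to time $\tau$. These martingale
problems are well posed. For a pair this is the weak uniqueness for \eqref{sde}.
(If $b_-=b_+$, then $r-l$ is a nonnegative martingale and the pair coalesces.)

On an enlarged probability space, continue the blocks after $\tau$ by
conditionally independent solutions of their equations. Distinct blocks then
have zero covariation at all times. By It\^o's formula, the family of blocks
solves the product of the individual martingale problems. By
\cite[Theorem~4.10.1]{EK86}, the blocks are independent, with the prescribed
laws. Stopping at $\tau$ completes the proof.
\end{proof}

\end{document}
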